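\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Roman{mainthm}}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{exmp}[equation]{Example}
\newtheorem{construction}[equation]{Construction}
\newtheorem{rem}[equation]{Remark}

\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\OO}{\mathcal O}
\newcommand{\DD}{\mathcal D}
\newcommand{\zz}{\mathbb Z}
\newcommand{\qq}{\mathbb Q}
\newcommand{\rr}{\mathbb R}
\newcommand{\cc}{\mathbb C}
\newcommand{\pp}{\mathbb P}
\newcommand{\ee}{\mathbf e}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
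\DeclareMathOperator{\Bx}{Box}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Euler forms of smooth toric Deligne--Mumford stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the signatures of the equivariant Euler form of a complete toric orbifold, and show that they determine the orbifold up to $K$-equivalence. We prove that they satisfy semicontinuity inequalities under equivariant fully faithful functors, and that every fully faithful functor between smooth projective toric varieties is equivariant up to an automorphism. In every dimension at least three, a toric $K$-inequality can violate these inequalities by an arbitrarily large amount.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Smooth toric Deligne--Mumford stacks were constructed from stacky fans by Borisov, Chen and Smith \cite{BCS}. Fantechi, Mann and Nironi \cite{FMN} characterized them by a torus action and recovered the stacky fan from the geometry of the stack. It is natural to ask how much of the stacky fan can be recovered from linear invariants of the stack.

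Let $\XX$ be a complete toric orbifold with torus $T$ and lattice of one-parameter subgroups $N$. Its stacky fan marks a lattice point on each ray. Let $A_\XX$ be the piecewise linear function on $N_\rr$ which equals $1$ at the marked points, and put $\Delta_\XX=\{A_\XX\le 1\}$. This star-shaped polyhedron records the canonical class. Given two orbifolds with the same torus, one has $K_\XX\ge K_\YY$ on a common resolution exactly when $\Delta_\XX\supset\Delta_\YY$. We then write $\XX\ge_K\YY$, and in the case of equality we speak of $K$-equivalence.

Kawamata showed that $K$-equivalent projective toric orbifolds have equivalent derived categories, and that toric flips and divisorial contractions give fully faithful functors \cite{Kaw05,Kaw16}. Conversely, he deduced a $K$-equivalence from a derived equivalence by studying the support of its kernel \cite[Theorem 3.1]{Kaw05}. His DK hypothesis \cite[Conjecture 1.2]{Kaw18} predicts that every $K$-inequality gives a fully faithful functor. Zhang and Zhang \cite{ZZ} recently found counterexamples to this prediction among smooth projective varieties of every dimension at least three.

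In this paper we study these questions through the $T$-equivariant Euler form on the Grothendieck group. We evaluate it at the point of the compact torus given by $z\in N_\rr$, multiply it by a phase depending on $c\in\rr$, and take the Hermitian part. Denote by $\nu^+_\XX(z,c)$ and $\nu^-_\XX(z,c)$ the positive and negative indices of the resulting form, and by $\sign_\XX(z,c)$ their difference (see Definition \ref{def:sign}).

Our first main result is a Torelli theorem.

\begin{mainthm}\label{thm:I}
Let $\XX$ and $\YY$ be projective toric orbifolds with the same torus $T$. The following are equivalent.
\begin{enumerate}
\item $\Delta_\XX=\Delta_\YY$.
\item There is an equivalence $D(\YY)\to D(\XX)$ with a $T$-equivariant kernel.
\item There is a group isomorphism $K_T(\YY)\to K_T(\XX)$ preserving the equivariant Euler form.
\item $\sign_\XX=\sign_\YY$ almost everywhere on $N_\rr\times\rr$.
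\end{enumerate}
Conditions (1) and (4) are equivalent for all complete toric orbifolds.
\end{mainthm}

The implication from (1) to (2) is Kawamata's. Our contribution is that the signatures alone determine $\Delta_\XX$. No functor is needed, and the isomorphism in (3) is not required to respect the product, the rank or the class of the structure sheaf.

Our second main result concerns fully faithful functors. Equivariance along a homomorphism of tori is explained in Definition \ref{def:equiv}, and regularity is a genericity condition explained in \S\ref{sub:box}.

\begin{mainthm}\label{thm:II}
Let $\XX$ and $\YY$ be complete toric orbifolds of the same dimension, and let $\Phi:D(\YY)\to D(\XX)$ be fully faithful.
\begin{enumerate}
\item Assume that $\Phi$ is equivariant along $\varphi:T_\XX\to T_\YY$. Whenever $z$ and $\varphi(z)$ are regular, we have for all $c\in\rr$
\[
\nu^+_\YY(\varphi(z),c)\le\nu^+_\XX(z,c),\qquad
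\nu^-_\YY(\varphi(z),c)\le\nu^-_\XX(z,c).
\]
\item If $\XX$ and $\YY$ are projective varieties, there is an automorphism $g$ of $\YY$ such that $\Phi\circ g^*$ is equivariant along some homomorphism $\varphi$.
\end{enumerate}
\end{mainthm}

The numbers $\nu^\pm$ are explicit lattice point counts (Theorem \ref{thm:formula}), so these inequalities can be checked by hand. They do not follow from the inclusion $\Delta_\YY\subset\Delta_\XX$, and the defect is unbounded. More precisely, for every $n\ge3$ and $k\ge0$ we construct smooth projective toric $n$-folds $X\ge_K Y$ with the following property: $D(Y)$ embeds neither in $D(X)$ nor in the derived category of any smooth projective toric modification of $X$ with at most $k$ additional fixed points (Theorem \ref{thm:defect}). We obtain necessary conditions only. We do not characterize the pairs of toric stacks which admit a fully faithful functor.

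Several ingredients have antecedents. Polishchuk \cite{Pol} specialized equivariant Euler forms at particular elements of finite order, where they become positive definite. Our signatures are modelled on those of Levine and Tristram for Seifert forms \cite{Lev,Tri}. Theorem \ref{thm:II}(1) is an analogue of the semicontinuity of the spectrum modulo $2$, which Borodzik and N\'emethi derived from such signatures \cite{BN}. The relation between ages and lattice points of star-shaped polyhedra is developed by Stapledon \cite{Sta}. A related reconstruction of convex polytopes from the Ehrhart functions of their translates appears in \cite{HMY}.

Section \ref{sec:back} fixes the notation. In Section \ref{sec:euler} we diagonalize the Euler form. Theorem \ref{thm:I} is proved in Section \ref{sec:torelli}, and the first part of Theorem \ref{thm:II} in Section \ref{sec:functors}. Section \ref{sec:examples} contains the examples. The second part of Theorem \ref{thm:II} is proved in Appendix \ref{app:equiv}.

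\section{Notations and Background}\label{sec:back}

\subsection{Conventions and notations}
We work over $\cc$. We write $D(\XX)$ for the bounded derived category of coherent sheaves. Functors are $\cc$-linear and exact, and isomorphisms of functors are compatible with shifts. An orbifold is a smooth Deligne--Mumford stack with trivial generic stabilizer. It is called projective, or complete, if its coarse moduli space is.

Let $N$ be a lattice of rank $n\ge1$, with dual lattice $M$ and torus $T=N\otimes\cc^*$. Put $\ee(x)=\exp(2\pi ix)$. For $z\in N_\rr$, let $t_z\in T$ be the point at which $m\in M$ takes the value $\ee(\langle m,z\rangle)$. Tori act on functions by pull-back, so that the monomial $x^m$ has weight $m$. We use the same letter for a homomorphism of tori and for the induced map on one-parameter subgroups.

\subsection{Toric orbifolds}
By \cite[Theorem II]{FMN}, a complete toric orbifold $\XX$ with torus $T$ is given by a complete simplicial fan $\Sigma$ in $N_\rr$ and nonzero lattice points $b_1,\dots,b_r$, one on each ray. It is the quotient of an open subset $Z_\Sigma\subset\cc^r$ by the kernel of the homomorphism $(\cc^*)^r\to T$ defined by the $b_j$. We write $j\in\sigma$ if $b_j$ lies in the cone $\sigma$.

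For a maximal cone $\sigma$, let $N_\sigma$ be the lattice generated by the $b_j$ with $j\in\sigma$. Put
\[
d_\sigma=[N:N_\sigma],\qquad \vol(\XX)=\sum_\sigma d_\sigma .
\]
The function $A=A_\XX$ is linear on each cone and satisfies $A(b_j)=1$. Its value at a primitive lattice point is the log discrepancy of the corresponding toric divisor. This gives the description of $K$-inequalities used in the Introduction.

A $T$-equivariant sheaf on $\XX$ is the same as a $(\cc^*)^r$-equivariant sheaf on $Z_\Sigma$. By the graded syzygy theorem, the Grothendieck group $K_T(\XX)$ is generated by the equivariant line bundles
\[
\OO(a)=\OO\Big(\sum_j a_j\DD_j\Big),\qquad a\in\zz^r,
\]
where the $\DD_j$ are the boundary divisors. For the same reason, line bundles generate $D(\XX)$ as a triangulated category.

\begin{rem}
Let $\XX$ be a smooth toric Deligne--Mumford stack with generic stabilizer $G$. By \cite[Theorem I]{FMN}, it is a fibre product of roots of line bundles over its rigidification. Decomposing sheaves under $G$ and twisting by the tautological roots identifies $D(\XX)$ with the sum of $|G|$ copies of the derived category of the rigidification. This is why we restrict to orbifolds.
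\end{rem}

We will use the following theorem of Kawamata.

\begin{thm}[{\cite[Theorem 4.2 and Corollary 4.5]{Kaw05}, \cite{Kaw16}}]\label{thm:kaw}
Let $\XX$ and $\YY$ be projective toric orbifolds with the same torus and with $\Delta_\XX=\Delta_\YY$. There is an equivalence $D(\YY)\to D(\XX)$ which is a composition of equivalences of the form $R\mu_*L\nu^*$, where $\mu$ and $\nu$ are proper birational toric morphisms of stacks.
\end{thm}

\subsection{Box elements}\label{sub:box}
A point $z\in N_\rr$ is \emph{regular} for $\XX$ if $z+N$ meets none of the hyperplanes spanned by the $(n-1)$-dimensional cones of $\Sigma$. The regular points form an open set of full measure.

For $z$ regular, let $\Bx_\XX(z)$ be the set of points of $z+N$ of the form
\begin{equation}\label{eq:box}
v=\sum_{j\in\sigma}\lambda_jb_j,\qquad 0<\lambda_j<1,
\end{equation}
with $\sigma$ a maximal cone. The point $v$ determines $\sigma$ and the $\lambda_j$. We call $A(v)=\sum\lambda_j$ its \emph{age}. The box elements in $\sigma$ are a system of representatives of $(z+N)/N_\sigma$. Hence $\Bx_\XX(z)$ has $\vol(\XX)$ elements.

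\subsection{Hermitian forms}
For a Hermitian form $h$ on a finite-dimensional space, let $\nu^+(h)$, $\nu^-(h)$ and $\nu^0(h)$ be the numbers of positive, negative and zero entries in a diagonalization.

\begin{lem}\label{lem:herm}
Let $h'$ be the restriction of $h$ to a subspace of codimension $\kappa$. Then $\nu^\pm(h')\le\nu^\pm(h)$ and $|\nu^0(h')-\nu^0(h)|\le\kappa$.
\end{lem}

\begin{proof}
A definite subspace for $h'$ is a definite subspace for $h$. Deleting $\kappa$ rows and $\kappa$ columns of a matrix lowers its size by $\kappa$, and its rank by a number between $0$ and $2\kappa$.
\end{proof}

\section{The Euler form of a toric orbifold}\label{sec:euler}

In this section $\XX$ is a complete toric orbifold of dimension $n$. Its equivariant Euler form is
\[
\chi^T(E,F)=\sum_k(-1)^k[\Ext^k(E,F)]\in\zz[M].
\]
Let $\chi_z(E,F)$ be its value at $t_z$. We extend $\chi_z$ to a sesquilinear form on $K_T(\XX)\otimes_\zz\cc$, antilinear in the first variable.

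\begin{defn}\label{def:sign}
For $c\in\rr$ put $\omega_c=\exp\big(i\pi(c-\tfrac{n+1}{2})\big)$ and
\[
h_{z,c}(E,F)=\omega_c\,\chi_z(E,F)+\overline{\omega_c\,\chi_z(F,E)} .
\]
We denote by $\nu^+_\XX(z,c)$ and $\nu^-_\XX(z,c)$ the maximal dimensions of a positive and of a negative definite subspace for this Hermitian form. The \emph{signature function} of $\XX$ is $\sign_\XX=\nu^+_\XX-\nu^-_\XX$.
\end{defn}

Let $z$ be regular and let $v$ be as in \eqref{eq:box}. Let $s_v\in(\cc^*)^r$ have coordinates $\ee(\lambda_j)$ for $j\in\sigma$ and $1$ for $j\notin\sigma$. It fixes the point of $Z_\Sigma$ with coordinates $0$ for $j\in\sigma$ and $1$ for $j\notin\sigma$. For $E\in K_T(\XX)$, denote by $E(v)$ the trace of $s_v$ on the derived fibre of $E$ at this point. Thus
\[
\OO(a)(v)=\ee\Big(-\sum_{j\in\sigma}a_j\lambda_j\Big).
\]
Let $V_\XX(z)$ be the space of complex functions on $\Bx_\XX(z)$.

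\begin{prop}\label{prop:loc}
Let $z$ be regular. The map $K_T(\XX)\otimes\cc\to V_\XX(z)$ which sends $E$ to the function $v\mapsto E(v)$ is surjective, and
\begin{equation}\label{eq:loc}
\chi_z(E,F)=\sum_{v\in\Bx_\XX(z)}
\frac{\overline{E(v)}\,F(v)}{d_\sigma\prod_{j\in\sigma}(1-\ee(\lambda_j))}.
\end{equation}
\end{prop}

\begin{proof}
The elements $s_v$ are distinct. Hence the characters $a\mapsto\OO(a)(v)$ of $\zz^r$ are distinct, and therefore linearly independent. This proves surjectivity.

Both sides of \eqref{eq:loc} are biadditive, and for line bundles they depend only on $F\otimes E^{-1}$. So we may take $E=\OO$ and $F=\OO(a)$.

The chart of a cone $\tau$ has no higher coherent cohomology. The sections of $\OO(a)$ on it have character
\[
S_\tau=\sum_{m\in M,\ \langle m,b_j\rangle\ge-a_j\ (j\in\tau)}x^m .
\]
The \v Cech complex of the cover by maximal charts writes $\chi^T(\OO,\OO(a))$ as the sum of the $S_\sigma$ over maximal cones, plus an integer combination of the $S_\tau$ with $\tau$ not maximal. As in Brion's formula \cite{Bri}, we sum these series to rational functions. The series of the second kind sum to zero, because each is annihilated by $1-x^m$ for some $m\ne0$.

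Let $\sigma$ be maximal. The lattice $M$ consists of the elements of $\Hom(N_\sigma,\zz)$ which are integral on $N$. Averaging over $N/N_\sigma$, we find that the rational function $S_\sigma$ takes at $t_z$ the value
\[
\frac1{d_\sigma}\sum_{v\in(z+N)/N_\sigma}\ \prod_{j\in\sigma}
\frac{\ee(-a_j\lambda_j)}{1-\ee(\lambda_j)} .
\]
Summing over $\sigma$ gives \eqref{eq:loc}.
\end{proof}

In particular $\chi_z$ descends to a nondegenerate form on $V_\XX(z)$. From now on we also regard $h_{z,c}$ as a form on this space.

\begin{thm}\label{thm:formula}
Let $z$ be regular. The form $h_{z,c}$ is diagonal in the standard basis of $V_\XX(z)$, and its entry at $v$ is
\[
\frac{2\sin\pi(c-A(v))}{d_\sigma\prod_{j\in\sigma}2\sin\pi\lambda_j}.
\]
Consequently
\[
\nu^\pm_\XX(z,c)=\#\{v\in\Bx_\XX(z)\ :\ \pm\sin\pi(c-A(v))>0\}.
\]
\end{thm}

\begin{proof}
We have $1-\ee(\lambda)=2\sin(\pi\lambda)\exp(i\pi(\lambda-\frac12))$. Hence the coefficient at $v$ in \eqref{eq:loc}, multiplied by $\omega_c$, is
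\[
\frac{\exp\big(i\pi(c-A(v)-\frac12)\big)}{d_\sigma\prod_{j\in\sigma}2\sin\pi\lambda_j}.
\]
Twice its real part is the stated entry, and its denominator is positive.
\end{proof}

\begin{cor}\label{cor:inv}
If $\Delta_\XX=\Delta_\YY$, then $\nu^\pm_\XX(z,c)=\nu^\pm_\YY(z,c)$ for every $z$ which is regular for both orbifolds.
\end{cor}

\begin{proof}
A point of $z+N$ lies in the interior of a unique maximal cone $\sigma$. It is uniquely the sum of a box element of $\sigma$ and a nonnegative integer combination of the $b_j$, $j\in\sigma$. Therefore, for $0<q<1$,
\[
\sum_{v\in\Bx_\XX(z)}q^{A(v)}=(1-q)^n\sum_{v\in z+N}q^{A(v)} .
\]
So the multiset of ages depends only on $z$ and on the function $A$.
\end{proof}

\section{Euler forms versus stacky fans}\label{sec:torelli}

We now recover the function $A_\XX$ from the signatures. We normalize the Lebesgue measure so that $N_\rr/N$ has volume one. Consider the rational function on $M_\cc$
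\[
F_\XX(y)=\sum_{\sigma\ \mathrm{maximal}}\frac{d_\sigma}{\prod_{j\in\sigma}(1+\langle y,b_j\rangle)} .
\]
Its denominators vanish neither on $2M$ nor on $iM_\rr$. Integrating cone by cone gives
\begin{equation}\label{eq:laplace}
F_\XX(y)=\int_{N_\rr}\exp\big(-A_\XX(v)-\langle y,v\rangle\big)\,dv
\qquad (y\in iM_\rr).
\end{equation}

\begin{prop}\label{prop:fourier}
For every $m\in M$ we have
\[
\int_{N_\rr/N}\int_0^2\sign_\XX(z,c)\,e^{-i\pi c}\,\ee(-\langle m,z\rangle)\,dc\,dz
=2\Big(\frac{2}{i\pi}\Big)^{n+1}F_\XX(2m).
\]
\end{prop}

\begin{proof}
For any real number $\alpha$,
\[
\int_0^2\sgn\big(\sin\pi(c-\alpha)\big)\,e^{-i\pi c}\,dc=\frac4{i\pi}\,e^{-i\pi\alpha}.
\]
By Theorem \ref{thm:formula}, the left-hand side of the proposition is therefore
\[
\frac4{i\pi}\int_{N_\rr/N}\ \sum_{v\in\Bx_\XX(z)}e^{-i\pi A(v)}\,\ee(-\langle m,v\rangle)\,dz .
\]
As $z$ runs over $N_\rr/N$, the box elements cover each parallelepiped \eqref{eq:box} exactly once, up to a set of measure zero. So this expression equals
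\[
\frac4{i\pi}\sum_\sigma d_\sigma\prod_{j\in\sigma}
\int_0^1\exp\big(-i\pi\lambda(1+2\langle m,b_j\rangle)\big)\,d\lambda .
\]
The integer $1+2\langle m,b_j\rangle$ is odd. Hence the last integral is $2/\big(i\pi(1+2\langle m,b_j\rangle)\big)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:I}]
First let $\XX$ and $\YY$ be complete. Corollary \ref{cor:inv} shows that (1) implies (4).

Assume (4). By Proposition \ref{prop:fourier}, the functions $F_\XX$ and $F_\YY$ agree on $2M$. This set is Zariski dense in $M_\cc$, so they agree as rational functions. By \eqref{eq:laplace}, the continuous integrable functions $\exp(-A_\XX)$ and $\exp(-A_\YY)$ have the same Fourier transform. Hence $A_\XX=A_\YY$, which is (1).

Now let $\XX$ and $\YY$ be projective. The functors in Theorem \ref{thm:kaw} have equivariant kernels, so (1) implies (2). An equivalence with an equivariant kernel lifts to the equivariant derived categories, together with its adjoint. The unit and the counit are isomorphisms there, since this can be checked after forgetting the action. The isomorphisms induced on Ext groups are $T$-equivariant. Thus (2) implies (3). Finally (3) implies (4) by Definition \ref{def:sign}.
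\end{proof}

\section{Fully faithful functors}\label{sec:functors}

\subsection{Semicontinuity}
Let $\XX$ and $\YY$ be complete toric orbifolds of dimension $n$.

\begin{defn}\label{def:equiv}
Let $\varphi:T_\XX\to T_\YY$ be a homomorphism. A fully faithful functor $\Phi:D(\YY)\to D(\XX)$ is \emph{equivariant along} $\varphi$ if one can choose, for every $T_\YY$-equivariant line bundle $L$, a $T_\XX$-equivariant structure on $\Phi L$, in such a way that all the isomorphisms
\[
\Ext^k(L,L')\longrightarrow\Ext^k(\Phi L,\Phi L')
\]
are $T_\XX$-equivariant. Here $T_\XX$ acts on the source through $\varphi$.
\end{defn}

For instance, pull-back along a birational toric morphism of smooth complete toric varieties is equivariant along the identity.

\begin{prop}\label{prop:isom}
Let $\Phi$ be equivariant along $\varphi$. Let $z$ be regular for $\XX$ and let $\varphi(z)$ be regular for $\YY$. There is a linear injection $V_\YY(\varphi(z))\to V_\XX(z)$ along which $h_{z,c}$ restricts to $h_{\varphi(z),c}$ for every $c$.
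\end{prop}

\begin{proof}
By Proposition \ref{prop:loc}, there are equivariant line bundles $L_1,\dots,L_d$ on $\YY$ whose images form a basis of $V_\YY(\varphi(z))$. Send the image of $L_j$ to the image of $\Phi L_j$ in $V_\XX(z)$. By Definition \ref{def:equiv},
\[
\chi_z(\Phi L_j,\Phi L_l)=\chi_{\varphi(z)}(L_j,L_l).
\]
So this linear map preserves the Euler forms, and hence the Hermitian forms. It is injective because $\chi_{\varphi(z)}$ is nondegenerate.
\end{proof}

Theorem \ref{thm:II}(1) follows from Proposition \ref{prop:isom} and Lemma \ref{lem:herm}.

\subsection{Determining the homomorphism}
To apply Theorem \ref{thm:II} to an arbitrary functor we need information on $\varphi$. It is supplied by the degenerate Hermitian forms.

Let $X$ be a smooth complete toric variety. The \emph{slope} of a maximal cone $\sigma$ is the element $m_\sigma\in M$ which agrees with $A_X$ on $\sigma$. Let $\mu_X(m)$ be the number of maximal cones of slope $m$. For $z$ regular, each maximal cone contains exactly one box element $v$, and
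\begin{equation}\label{eq:age}
A_X(v)\equiv\langle m_\sigma,z\rangle \pmod{\zz}.
\end{equation}

\begin{lem}\label{lem:slopes}
Let $X$ and $Y$ be smooth complete toric varieties of dimension $n$, and put $\kappa=\vol(X)-\vol(Y)$. Let $\Phi:D(Y)\to D(X)$ be equivariant along $\varphi$, and let $\varphi^*:M_Y\to M_X$ be the map on characters.
\begin{enumerate}
\item If $\varphi^*$ is injective, then $|\mu_X(\varphi^*m)-\mu_Y(m)|\le\kappa$ for all $m\in M_Y$.
\item Assume that $Y$ has an exceptional collection of $\vol(Y)$ line bundles. Then every $m\in M_X$ with $\mu_X(m)>\kappa$ lies in the image of $\varphi^*$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $z$ such that $\langle m,z\rangle\notin\zz$ for all nonzero $m\in M_X$. In particular $z$ is regular for $X$.

(1) As $\varphi^*$ is injective, $\varphi(z)$ has the same property with respect to $M_Y$. Take $c=\langle\varphi^*m,z\rangle$. By Theorem \ref{thm:formula} and \eqref{eq:age}, the Hermitian forms on $V_X(z)$ and $V_Y(\varphi(z))$ have nullities $\mu_X(\varphi^*m)$ and $\mu_Y(m)$. We conclude by Proposition \ref{prop:isom} and Lemma \ref{lem:herm}.

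(2) Linearize the exceptional collection $L_1,\dots,L_d$. For $z'\in (N_Y)_\rr$, let $G(z')$ and $H(z',c)$ be the matrices of $\chi_{z'}$ and $h_{z',c}$ on it. The matrix $G(z')$ is unitriangular. If $z'$ is regular, the $L_j$ therefore give a basis of $V_Y(z')$. The ratio $\det H/\det G$ is independent of the basis, so the diagonalization in Theorem \ref{thm:formula} gives
\begin{equation}\label{eq:det}
|\det H(z',c)|=\prod_\tau\big|2\sin\pi(c-\langle m_\tau,z'\rangle)\big|,
\end{equation}
where $\tau$ runs over the maximal cones of $Y$. By continuity, \eqref{eq:det} holds for all $z'$.

The images of the $\Phi L_j$ in $V_X(z)$ have Gram matrix $G(\varphi(z))$ for $\chi_z$. Hence they form a basis of a subspace of codimension $\kappa$. The restriction of $h_{z,c}$ to this subspace has matrix $H(\varphi(z),c)$. Take $c=\langle m,z\rangle$. Then $h_{z,c}$ has nullity $\mu_X(m)>\kappa$, so the restriction is degenerate. By \eqref{eq:det} and the choice of $z$, we get $m=\varphi^*m_\tau$ for some $\tau$.
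\end{proof}

\section{Examples}\label{sec:examples}

\subsection{First examples}

\begin{exmp}[Toric lines and products]\label{ex:line}
Let $N=\zz$, with marked points $p$ and $-q$, where $p,q>0$. For $0<z<1$ the ages are
\[
\frac{z+j}{p}\quad(0\le j<p),\qquad \frac{1-z+j}{q}\quad(0\le j<q).
\]
In particular, for $\pp^1$ and $z=\frac12$ there are two box elements, both of age $\frac12$. A box element of a product is a pair of box elements of the factors, and its age is the sum of their ages.
\end{exmp}

\begin{exmp}[A twisted $\pp^1$-bundle]\label{ex:local}
In $\zz^3$ put
\[
b_1=(1,0,0),\quad b_2=(2,1,-2),\quad b_3=(1,1,1),\quad b_4=(0,1,0),\quad u=(0,0,1).
\]
The two cones $\langle b_1,b_4,\pm u\rangle$ define $\cc^2\times\pp^1$. The six cones $\langle b_j,b_{j+1},\pm u\rangle$, $1\le j\le3$, have the same union. They define a $\pp^1$-bundle over a twofold blow-up of $\cc^2$.

Take $w=(1,3,2)$, $z_0=w/16$ and $c_0=5/16$. For each of the eight cones, write $w$ in the basis of generators. Let $\iota$ be the number of negative coordinates and $\beta$ the sum of the coordinates.
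\[
\begin{array}{c|c|c|c|c}
\text{cone}&\text{coordinates of }w&\iota&\beta&(-1)^\iota\sgn(5-\beta)\\ \hline
\langle b_1,b_4,u\rangle &(1,3,2)&0&6&-\\
\langle b_1,b_4,-u\rangle&(1,3,-2)&1&2&-\\ \hline
\langle b_1,b_2,u\rangle &(-5,3,8)&1&6&+\\
\langle b_1,b_2,-u\rangle&(-5,3,-8)&2&-10&+\\
\langle b_2,b_3,u\rangle &(-2,5,-7)&2&-4&+\\
\langle b_2,b_3,-u\rangle&(-2,5,7)&1&10&+\\
\langle b_3,b_4,u\rangle &(1,2,1)&0&4&+\\
\langle b_3,b_4,-u\rangle&(1,2,-1)&1&2&-
\end{array}
\]
All coordinates are nonzero and smaller than $16$ in absolute value. Hence the box element of $z_0+\zz^3$ in a given cone has age $\iota+\beta/16$. Since $0<|5-\beta|<16$, the last column is the sign of $\sin\pi(c_0-A(v))$.

Thus replacing the two cones by the six cones \emph{lowers} the number of negative signs from two to one. The region between the two corresponding polyhedra is a degenerate form of Sch\"onhardt's twisted prism \cite{Sch}, which suggested the example.
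\end{exmp}

\subsection{$K$-inequalities with large defect}
For a smooth complete toric variety $X$, the number $\vol(X)$ is the number of torus-fixed points.

\begin{thm}\label{thm:defect}
Let $n\ge3$ and $k\ge0$. There are smooth projective toric $n$-folds $X\ge_KY$ with the following property. Let $X'\to X$ be a birational toric morphism, with $X'$ smooth and projective and $\vol(X')\le\vol(X)+k$. Then there is no fully faithful functor $D(Y)\to D(X')$.
\end{thm}

\begin{construction}\label{con:XY}
For $0\le j\le k$, let $g_j\in SL_2(\zz)$ be the matrix with columns $(1,16j)$ and $(16,256j+1)$. It is congruent to the identity modulo $16$. Let $C_j$ be the image of the positive quadrant under $g_j$. The cones $C_j$ are smooth and meet only at the origin. Fix a smooth subdivision of the positive quadrant which has them among its cones.

Let $p$ and $q$ be positive integers, to be chosen below. Complete this subdivision to the fan of a smooth projective surface $S_0$ by adding the rays
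\[
(-1,0),\ (-p-1,-1),\dots,(-2,-1),\ (-1,-1),\ (-1,-2),\dots,(-1,-q-1),\ (0,-1).
\]
This fan contains a chain of $p$ cones of slope $(0,-1)$ and a chain of $q$ cones of slope $(-1,0)$. Let $S\to S_0$ be obtained by adding the rays $g_j(1,1)$ and $g_j(2,1)$ for all $j$.

Let $f$ be the function which is linear on the cones of $S$, satisfies
\[
f(g_j(1,1))=1,\qquad f(g_j(2,1))=-2,
\]
and vanishes on the other rays. Let $P\to S$ be the toric $\pp^1$-bundle whose rays are generated by $\pm u$ and by the points $(b,f(b))$, where $b$ runs over the primitive ray generators of $S$. Put
\[
X=P\times(\pp^1)^{n-3},\qquad Y=S_0\times(\pp^1)^{n-2}.
\]
Both varieties are smooth and projective, with lattice $\zz^n$.

The difference $\kappa=\vol(X)-\vol(Y)=(k+1)2^{n-1}$ is independent of $p$ and $q$. So are the numbers of maximal cones of $X$ and of $Y$ which do not lie over the two chains. Choose an integer $B$ larger than these two numbers and larger than $\kappa+2k$. Take $p=3B$ and $q=6B$.
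\end{construction}

\begin{lem}\label{lem:Kineq}
We have $X\ge_KY$.
\end{lem}

\begin{proof}
The functions $A_{S_0}-A_S\pm f$ are linear on the cones of $S$. They are nonnegative on its rays, because $A_{S_0}-A_S$ takes the values $1$ and $2$ at $g_j(1,1)$ and $g_j(2,1)$. Hence $|f|\le A_{S_0}-A_S$. For $x\in\rr^2$ and $y\in\rr$ we obtain
\[
A_P(x,y)=A_S(x)+|y-f(x)|\le A_{S_0}(x)+|y|=A_{S_0\times\pp^1}(x,y).
\]
Taking products gives $A_X\le A_Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:defect}]
Let $X$ and $Y$ be as in Construction \ref{con:XY}, and suppose that $\Phi:D(Y)\to D(X')$ is fully faithful. By Theorem \ref{thm:II}(2), we may assume that $\Phi$ is equivariant along a homomorphism $\varphi$.

We first reduce to the case where $\varphi$ is the identity. Consider the sets of characters
\[
\Pi_1=\{(0,-1)\}\times\{\pm1\}^{n-2},\qquad
\Pi_2=\{(-1,0)\}\times\{\pm1\}^{n-2}.
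\]
Both $\mu_X$ and $\mu_Y$ take values in $[3B,4B]$ on $\Pi_1$, in $[6B,7B]$ on $\Pi_2$, and in $[0,B]$ elsewhere. Lemma \ref{lem:slopes}(1), applied to the pull-back along $X'\to X$, gives $|\mu_{X'}-\mu_X|\le k$. Hence on $\Pi_1\cup\Pi_2$ we have
\[
\mu_{X'}\ge3B-k>\kappa+k\ge\vol(X')-\vol(Y).
\]

A smooth projective toric surface has a full exceptional collection of line bundles \cite{HP}. Taking exterior products, we get an exceptional collection of $\vol(Y)$ line bundles on $Y$. By Lemma \ref{lem:slopes}(2), the image of $\varphi^*$ contains $\Pi_1\cup\Pi_2$. This set spans $\qq^n$, so $\varphi^*$ is injective. Lemma \ref{lem:slopes}(1) now gives
\[
|\mu_X(\varphi^*m)-\mu_Y(m)|\le\kappa+2k<B\qquad\text{for all }m.
\]

It follows that $\varphi^*$ permutes $\Pi_1$ and permutes $\Pi_2$. It fixes their barycentres, so it is the identity on $\zz^2\times\{0\}$. It then permutes the vertices of the cube $\{0\}\times[-1,1]^{n-2}$, so it acts on $\{0\}\times\zz^{n-2}$ by a signed permutation. Thus $\varphi$ extends to a toric automorphism of $Y$. Composing $\Phi$ with the pull-back by its inverse, we may assume that $\varphi$ is the identity.

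We now compare negative indices. With $w$ as in Example \ref{ex:local}, put
\[
z_1=\Big(\frac{w}{16},\frac12,\dots,\frac12\Big)\in\rr^n,\qquad
c_1=\frac5{16}+\frac{n-3}{2}.
\]
Extend $g_j$ to $\zz^3$ by $g_j(u)=u$. Over $C_j$, the fans of $S_0\times\pp^1$ and of $P$ are the images under $g_j$ of the two fans of Example \ref{ex:local}. Since $g_j$ is the identity modulo $16$, it preserves the coset $w/16+\zz^3$. So the ages over $C_j$ are those of that example. By Example \ref{ex:line}, each further factor $\pp^1$ doubles the number of box elements and adds $\frac12$ to their ages. Hence at $(z_1,c_1)$ the cones over $C_j$ contribute $2^{n-2}$ negative signs for $Y$ and $2^{n-3}$ for $X$.

These contributions are constant near $(z_1,c_1)$. Choose a nearby point $(z,c)$ such that $z$ is regular for $X$, $X'$ and $Y$, and such that $h_{z,c}$ is nondegenerate on $V_X(z)$. The remaining maximal cones of $X$ and $Y$ coincide. By Theorem \ref{thm:formula},
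\[
\nu^-_Y(z,c)=\nu^-_X(z,c)+(k+1)2^{n-3}.
\]
On the other hand, Theorem \ref{thm:II}(1) for the pull-back along $X'\to X$ gives
\[
\nu^-_{X'}(z,c)\le\vol(X')-\nu^+_{X'}(z,c)\le\vol(X)+k-\nu^+_X(z,c)=\nu^-_X(z,c)+k .
\]
Thus $\nu^-_Y(z,c)>\nu^-_{X'}(z,c)$. This contradicts Theorem \ref{thm:II}(1) for $\Phi$.
\end{proof}

\appendix
\section{Equivariance of fully faithful functors}\label{app:equiv}

We prove Theorem \ref{thm:II}(2). The argument is a variant, for fully faithful functors, of Rouquier's comparison of connected automorphism groups under derived equivalences \cite{Rou}. We use the following two known results.
\begin{itemize}
\item If a torus acts on a smooth projective variety, every exceptional object lifts to the equivariant derived category \cite[Lemma 2.2]{Pol}.
\item Let $Y$ be a smooth projective variety. An autoequivalence of $D(Y)$ which sends structure sheaves of points to structure sheaves of points is isomorphic to $g^*(-)\otimes L$, for an automorphism $g$ and a line bundle $L$. This follows from Orlov's representability theorem \cite{Orl} and \cite[Corollary 5.23]{Huy}.
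\end{itemize}

\begin{prop}
Let $X$ and $Y$ be smooth projective toric varieties, and let $\Phi:D(Y)\to D(X)$ be fully faithful. There is an automorphism $g$ of $Y$ such that $\Phi\circ g^*$ is equivariant along a homomorphism $T_X\to T_Y$.
\end{prop}

\begin{proof}
Every line bundle $L$ on $Y$ is exceptional, so $\Phi L$ is exceptional. Choose a $T_X$-equivariant structure on each $\Phi L$. This makes each space $\Ext^k(L,L')\cong\Ext^k(\Phi L,\Phi L')$ an algebraic representation of $T_X$.

The objects $\Phi L$ generate the essential image of $\Phi$. This image is therefore preserved by $t^*$ for all $t\in T_X$. We obtain autoequivalences $\alpha_t$ of $D(Y)$ with $t^*\circ\Phi\cong\Phi\circ\alpha_t$, and $\alpha_t(L)\cong L$ for all $L$.

For a point $y\in Y$, it follows that $R\Hom(L,\alpha_t\OO_y)=\cc$ for all $L$. Taking for $L$ large negative powers of an ample bundle, we see that $\alpha_t\OO_y$ is a sheaf with Hilbert polynomial $1$. So it is the structure sheaf of a point. As $\alpha_t(\OO)\cong\OO$, we get $\alpha_t\cong g_t^*$ for an automorphism $g_t$ of $Y$. Consequently there are isomorphisms $\beta_{L,t}:g_t^*L\to L$ such that $t$ acts on $\Ext^k(L,L')$ by
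\begin{equation}\label{eq:action}
\xi\longmapsto\beta_{L',t}\circ g_t^*\xi\circ\beta_{L,t}^{-1}.
\end{equation}

Let $H$ be very ample. The automorphisms of $Y$ which preserve the class of $H$ form a linear algebraic group $\Aut(Y,H)$, embedded as a closed subgroup in $PGL(H^0(Y,H))$. Apply \eqref{eq:action} to $\Hom(\OO,H)$. It shows that $t\mapsto g_t$ is a homomorphism of algebraic groups $T_X\to\Aut(Y,H)$.

A torus acting faithfully on $Y$ has dimension at most $\dim Y$. Hence $T_Y$ is a maximal torus of $\Aut(Y,H)$, and the image of $T_X$ is conjugate to a subgroup of it. Replacing $\Phi$ by $\Phi\circ g^*$ conjugates the $g_t$ by $g$. So we may assume that $g_t=\varphi(t)$ for a homomorphism $\varphi:T_X\to T_Y$.

Now let $L$ be $T_Y$-equivariant. The isomorphism $\beta_{L,t}$ is a scalar multiple $\varepsilon_L(t)$ of the one given by the linearization. The action \eqref{eq:action} differs from the action through $\varphi$ by the factor $\varepsilon_{L'}(t)/\varepsilon_L(t)$. Both actions are algebraic. Hence this factor is a character of $T_X$ whenever $\Hom(L,L')\ne0$.

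The bundles $L$ and $\OO$ have nonzero maps to a common ample bundle. Therefore $\varepsilon_L/\varepsilon_\OO$ is a character for every $L$. Twisting the equivariant structure on each $\Phi L$ by the inverse of this character makes the two actions agree on all Ext groups.
\end{proof}

\end{document}
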